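\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\pr}{pr}

\title[The integral Tate conjecture for products, by localization]
{A proof by localization of Scavia's theorem on the integral Tate conjecture for products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Scavia proved that two integral forms of the Tate conjecture for $1$-cycles are equivalent on $C\times S$, where $C$ is a curve and $S$ is a surface with $b_2=\rho$ over a finite field. We give a short proof. Up to a class coming from $S$, every geometrically trivial class of degree $4$ vanishes once finitely many fibres of $C\times S\to C$ are removed, and so it comes from divisors on those fibres.
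\end{abstract}

\maketitle

\section{Introduction}

Fix a finite field $\F$ and a prime $\ell$ different from its characteristic. Write $G=\Gal(\ov\F/\F)$, and let $\sigma\in G$ be the Frobenius automorphism. A smooth, projective, geometrically connected threefold $X$ over $\F$, with base change $\ov X$ to $\ov\F$, has two integral cycle maps on $1$-cycles:
\begin{align}
CH^2(X)\otimes\Z_\ell&\longrightarrow H^4(\ov X,\Z_\ell(2))^G,\label{weak}\\
CH^2(X)\otimes\Z_\ell&\longrightarrow H^4(X,\Z_\ell(2)).\label{strong}
\end{align}
The surjectivity of either map is an integral form of the Tate conjecture. The second form asks for more than the first, because it also concerns the \emph{geometrically trivial} classes, those which vanish on $\ov X$. This note gives a simpler proof of a theorem of Scavia \cite{Sca} about these classes on the product of a curve and a surface.

\subsection{Earlier results}
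Colliot-Th\'el\`ene and Kahn \cite{CTK} related the cokernel of \eqref{strong} to unramified cohomology of degree $3$. Products $X=C\times S$ with $S$ a geometrically $CH_0$-trivial surface were studied by Pirutka \cite{Pir} and by Colliot-Th\'el\`ene and Scavia \cite{CTS}. Scavia \cite{Sca} then showed that all geometrically trivial classes of degree $4$ on $C\times S$ are algebraic as soon as $b_2(\ov S)=\rho(\ov S)$.

His proof builds cycles and computes their images under an edge map of the Hochschild--Serre spectral sequence. For this he describes the edge map by \v Cech cocycles, and compares it with cup products, with traces, and with the Kummer map of the Jacobian of $C$ \cite[\S3]{Sca}. A norm argument, suggested by Colliot-Th\'el\`ene, completes the proof.

A shorter route is available from later work of Scavia and Suzuki \cite[\S1.3]{SS1}. They observe that the $\ell$-adic Abel--Jacobi map is surjective whenever $H^3(\ov X,\Z_\ell(2))$ has strong coniveau $\geq1$. For $C\times S$ one can check this hypothesis using a fibre $\{c\}\times\ov S$ and the surfaces $\ov C\times D$, where $D$ is a smooth ample curve or the normalization of one of a set of curves generating $\NS(\ov S)$. This route carries classes from auxiliary varieties to $X$. It therefore needs the compatibility of the edge map with push-forwards or correspondences; see \cite[Remark 2.1]{SS2}.

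\subsection{Main results}
From now on $C$ is a curve and $S$ is a surface over $\F$, both smooth, projective and geometrically connected, and $X=C\times_\F S$. The next two statements are Th\'eor\`emes 1.3 and 1.4 of \cite{Sca}.

\begin{thm}\label{main}
If $b_2(\ov S)=\rho(\ov S)$, then the surjectivity of \eqref{weak} and the surjectivity of \eqref{strong} are equivalent.
\end{thm}

\begin{thm}\label{main2}
Let $J$ be the Jacobian of $C$ and let $A=(\Pic^0_{S/\F})_{\mathrm{red}}$. Assume that $b_2(\ov S)=\rho(\ov S)$ and that
\begin{equation}\label{cond}
\Hom_G\bigl(\NS(\ov S)\{\ell\},J(\ov\F)\{\ell\}\bigr)=0,\qquad
\Hom_{\F\text{-}\mathrm{gr}}(A,J)=0.
\end{equation}
\begin{enumerate}[label=\textup{(\alph*)}]
\item The map \eqref{strong} is surjective.
\item If moreover $CH_0(S)_\Q$ is supported in dimension $1$, then the group $H^3_{\mathrm{nr}}(\F(X),\Q_\ell/\Z_\ell(2))$ vanishes.
\end{enumerate}
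\end{thm}

\subsection{Ideas of the proof}
We never compute the class of a particular cycle. We find an open set on which a given class vanishes, and the Gysin sequence then supplies a cycle.

The geometrically trivial classes form the cokernel of $\sigma-1$ on $H^3(\ov X,\Z_\ell(2))$. The difficult ones come from products $a\times b$, with $a$ of degree $1$ on $\ov C$ and $b$ of degree $2$ on $\ov S$. Some power $\sigma^n$ fixes $b$. After removing finitely many points from $C$, we can write $a=(\sigma^n-1)a'$. Then
\[
a\times b=(\sigma^n-1)(a'\times b)
\]
lies in the image of $\sigma-1$. So the corresponding class on $X$ is supported on finitely many fibres, where the Tate conjecture for divisors is elementary.

The only functoriality of the Hochschild--Serre sequence used here is pull-back. Its compatibilities with cup products, traces, Gysin maps and correspondences are not needed. Neither are Abel--Jacobi maps or the Weil conjectures.

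Several ingredients come from earlier work. We split the problem by the K\"unneth formula, and treat the summand coming from $S$ by Lang's theorem, as in \cite{Sca}. The inclusion $(\sigma^n-1)M\subset(\sigma-1)M$ is what underlies the norm argument of \cite{Sca}, as \cite[Lemma 2.2]{SS2} makes explicit. Schoen \cite{Sch} used cycles in fibres and localization on a base curve to study Abel--Jacobi images; see also \cite[\S3]{SS2}. Generic vanishing of geometrically trivial classes on products appears, in degree $3$ and with torsion coefficients, in \cite[Th\'eor\`eme 1.5]{CTS}.

Section \ref{prelim} contains classical facts, with proofs. The argument itself is in Sections \ref{curve} and \ref{proof}. Section \ref{proof2} follows the plan of \cite[\S5]{Sca}, with one duality computation in place of two.

\subsection*{Notation}
For a variety $Y$ over a finite field or over $\ov\F$, we abbreviate
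\[
H^i(Y,j):=H^i(Y,\Z_\ell(j))=\varprojlim_m H^i_{\text{\'et}}(Y,\mu_{\ell^m}^{\otimes j}).
\]
For $Y$ smooth, a class in $H^{2i}(Y,i)$ is \emph{algebraic} if it lies in the image of the cycle map $\cl\colon CH^i(Y)\otimes\Z_\ell\to H^{2i}(Y,i)$. On a product, $a\times b$ means $\pr_1^*a\cup\pr_2^*b$. We write $b_2$ for the second $\ell$-adic Betti number and $\rho$ for the rank of the N\'eron--Severi group. For an abelian group $M$, the $\ell$-primary torsion is $M\{\ell\}$ and the Tate module is $T_\ell M$; the latter is always torsion-free.

The hypothesis of Theorem \ref{main2}(b) means that there is a morphism $f\colon W\to S$, with $W$ smooth and projective of dimension $\leq1$, such that $f_*\colon CH_0(W_\Omega)_\Q\to CH_0(S_\Omega)_\Q$ is onto for every algebraically closed field $\Omega\supset\F$.

\section{Preliminaries}\label{prelim}

\subsection{Hochschild--Serre}
For every smooth $\F$-variety $Y$, projective or not, there is an exact sequence
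\begin{equation}\label{HS}
H^i(\ov Y,j)\xrightarrow{\sigma-1}H^i(\ov Y,j)\xrightarrow{\partial_Y}
H^{i+1}(Y,j)\to H^{i+1}(\ov Y,j)^G\to0,
\end{equation}
which commutes with pull-back along $\F$-morphisms.

Indeed, the groups $H^i(\ov Y,\mu_{\ell^m}^{\otimes j})$ are finite \cite[Th.\ finitude]{SGA}. For a finite $G$-module $M$ we have $H^1(G,M)=M/(\sigma-1)M$, and $H^p(G,M)=0$ for $p\geq2$. So the Hochschild--Serre spectral sequence gives \eqref{HS} with coefficients $\mu_{\ell^m}^{\otimes j}$. All terms are finite, so exactness is preserved in the limit over $m$.

\subsection{The cycle map}
The first lemma is the elementary case of the Tate conjecture for divisors; compare \cite[\S5]{Ta1}. Every smooth, projective, geometrically connected curve satisfies its hypothesis.

\begin{lemma}\label{div}
Let $Y$ be a smooth, projective, geometrically connected $\F$-variety with $b_2(\ov Y)=\rho(\ov Y)$.
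\begin{enumerate}[label=\textup{(\alph*)}]
\item For some $n\geq1$, the element $\sigma^n$ acts trivially on $H^2(\ov Y,1)$.
\item Every class in $H^2(Y,1)$ is algebraic.
\end{enumerate}
\end{lemma}

\begin{proof}
The group $\NS(\ov Y)$ is finitely generated. The group $\Pic^0(\ov Y)$ consists of the $\ov\F$-points of an abelian variety over $\F$, so it is divisible and has finitely many $G$-invariants. Hence $\Pic(\ov Y)^G$ and its subgroup $\Pic(Y)$ are finitely generated. The Kummer sequence gives $H^1(\ov Y,1)=T_\ell\Pic(\ov Y)$ and exact sequences
\begin{gather}
0\to\NS(\ov Y)\otimes\Z_\ell\to H^2(\ov Y,1)\to T_\ell\Br(\ov Y),\label{K1}\\
0\to\Pic(Y)\otimes\Z_\ell\to H^2(Y,1)\to T_\ell\Br(Y).\label{K2}
\end{gather}

(a) The injection in \eqref{K1} has a torsion-free cokernel of rank $b_2-\rho=0$, so it is bijective. Choose divisors $D_1,\dots,D_r$ on $\ov Y$ which generate $\NS(\ov Y)$, and take $n$ such that $\sigma^n$ fixes each of them.

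(b) Let $u\in H^2(Y,1)$, and write its image on $\ov Y$ as $\sum_s\lambda_s\cl(D_s)$ with $\lambda_s\in\Z_\ell$. Each divisor $\sum_{t=0}^{n-1}\sigma^tD_s$ is $G$-invariant, so it descends to a divisor $D_s'$ on $Y$. Since the image of $u$ is $G$-invariant, the class $nu-\sum_s\lambda_s\cl(D_s')$ vanishes on $\ov Y$. By \eqref{HS} it lies in a group isomorphic to the cokernel of $\sigma-1$ on the finitely generated $\Z_\ell$-module $H^1(\ov Y,1)$. This cokernel is finite, because the kernel is $T_\ell(\Pic(\ov Y)^G)=0$. Thus a nonzero multiple of $u$ is algebraic. As $T_\ell\Br(Y)$ is torsion-free, \eqref{K2} shows that $u$ is algebraic.
\end{proof}

\begin{lemma}\label{support}
Let $Y$ be a smooth projective $\F$-variety, and let $D\subset Y$ be a smooth divisor such that every connected component of $\ov D$ satisfies $b_2=\rho$. Then every class in $H^4(Y,2)$ which vanishes on $Y\smallsetminus D$ is algebraic.
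\end{lemma}

\begin{proof}
The Gysin sequence
\[
H^2(D,1)\longrightarrow H^4(Y,2)\longrightarrow H^4(Y\smallsetminus D,2)
\]
is exact, being a limit of exact sequences of finite groups \cite[VI.5]{Mil}. Its first map takes the class of a divisor on $D$ to the class of the same cycle on $Y$ \cite[Cycle, \S2]{SGA}. Each component of $D$ is geometrically connected over its field of constants, which is finite. By Lemma \ref{div}(b) over these fields, all of $H^2(D,1)$ is algebraic.
\end{proof}

The next lemma is Lang's theorem on zero-cycles \cite{Lan}, for a surface. It needs no assumption on $b_2(\ov S)$.

\begin{lemma}\label{lang}
Every class in $H^4(S,2)$ is algebraic.
\end{lemma}

\begin{proof}
By the Bertini theorem over finite fields \cite[Theorem 1.1]{Poo}, the surface $S$ has a hypersurface section $D$ which is a smooth curve. The complement $U$ is an affine surface, so $H^3(\ov U,2)=H^4(\ov U,2)=0$ \cite[VI.7.2]{Mil}. Then $H^4(U,2)=0$ by \eqref{HS}, and Lemma \ref{support} applies.
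\end{proof}

\section{The map $\partial$ for a curve}\label{curve}

\begin{lemma}\label{key}
Let $a\in H^1(\ov C,1)$ and $n\geq1$. There exist a dense open subset $V\subset C$ and a class $a'\in H^1(\ov V,1)$ such that $a|_{\ov V}=(\sigma^n-1)a'$.
\end{lemma}

\begin{proof}
Let $E\subset\ov\F$ be the extension of $\F$ of degree $n$. We use \eqref{HS} over the base field $E$, whose Frobenius is $\sigma^n$. By Lemma \ref{div}(b) we have $\partial_{C_E}(a)=\cl(z)$, where $z$ is a $\Z_\ell$-linear combination of finitely many closed points of $C_E$. Let $V$ be the complement in $C$ of the images of these points. Then
\[
\partial_{V_E}(a|_{\ov V})=\cl(z)|_{V_E}=0,
\]
and the exactness of \eqref{HS} for $V_E$ provides $a'$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

We prove the following more precise statement, which is \cite[Th\'eor\`eme 4.1]{Sca}.

\begin{thm}\label{kernel}
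If $b_2(\ov S)=\rho(\ov S)$, then every class in the kernel of $H^4(X,2)\to H^4(\ov X,2)$ is algebraic.
\end{thm}

\begin{proof}
By \eqref{HS}, this kernel is $\partial_X(H^3(\ov X,2))$. The cohomology of $\ov C$ is free over $\Z_\ell$, so the K\"unneth formula \cite[VI.8]{Mil} gives $G$-equivariant isomorphisms
\begin{equation}\label{kunneth}
\bigoplus_{i=0}^2H^i(\ov C,1)\otimes_{\Z_\ell}H^{r-i}(\ov S,1)
\xrightarrow{\ \sim\ }H^r(\ov X,2),\qquad a\otimes b\mapsto a\times b.
\end{equation}
It is therefore enough to treat $\alpha=\partial_X(a\times b)$, where $a\in H^i(\ov C,1)$ and $b\in H^{3-i}(\ov S,1)$.

Suppose that $i=0$. Then $a\times b=\pr_S^*(b')$ for some $b'\in H^3(\ov S,2)$. So $\alpha=\pr_S^*(\partial_Sb')$, which is algebraic by Lemma \ref{lang}.

Suppose that $i=1$ or $i=2$. We claim that there is a dense open $V\subset C$ such that
\begin{equation}\label{claim}
a|_{\ov V}\times b\in(\sigma-1)H^3(\ov V\times\ov S,2).
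\end{equation}
For $i=2$, any affine $V$ will do, since then $H^2(\ov V,1)=0$. For $i=1$, choose $n$ with $\sigma^nb=b$ by Lemma \ref{div}(a), and then choose $V$ and $a'$ by Lemma \ref{key}. We get
\[
a|_{\ov V}\times b=(\sigma^n-1)(a'\times b)=(\sigma-1)\sum_{t=0}^{n-1}\sigma^t(a'\times b),
\]
which proves \eqref{claim}.

By \eqref{claim} and \eqref{HS}, we have $\alpha|_{V\times S}=\partial_{V\times S}(a|_{\ov V}\times b)=0$. The complement of $V\times S$ in $X$, with its reduced structure, is a smooth divisor. Over $\ov\F$ it is a disjoint union of copies of $\ov S$. Hence $\alpha$ is algebraic by Lemma \ref{support}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The map $H^4(X,2)\to H^4(\ov X,2)^G$ is onto by \eqref{HS}. Its kernel lies in the image of \eqref{strong} by Theorem \ref{kernel}. So it induces an isomorphism from the cokernel of \eqref{strong} to the cokernel of \eqref{weak}.
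\end{proof}

\begin{rmk}
The dimension of $S$ was used only in the case $i=0$. Let $Y$ be as in Lemma \ref{div}, of any dimension. The same proof shows that if the geometrically trivial classes in $H^4(Y,2)$ are algebraic, then so are those in $H^4(C\times Y,2)$.
\end{rmk}

\section{Proof of Theorem \ref{main2}}\label{proof2}

\begin{lemma}\label{mixed}
Under \eqref{cond}, we have $\bigl(H^1(\ov C,1)\otimes_{\Z_\ell}H^3(\ov S,1)\bigr)^G=0$.
\end{lemma}

\begin{proof}
Put $P=\Pic(\ov S)\{\ell\}$. By Poincar\'e duality \cite[VI.11]{Mil}, the $G$-module $H^3(\ov S,\mu_{\ell^m})$ is dual to $H^1(\ov S,\mu_{\ell^m})=P[\ell^m]$. In the limit this gives $H^3(\ov S,1)=\Hom(P,\Q_\ell/\Z_\ell)$. The $\Z_\ell$-module $H^1(\ov C,1)=T_\ell J(\ov\F)$ is free of finite rank, and its tensor product with $\Q_\ell/\Z_\ell$ is $J(\ov\F)\{\ell\}$. So the group in the statement is $\Hom_G(P,J(\ov\F)\{\ell\})$.

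Since $A(\ov\F)$ is divisible, the sequence
\[
0\to A(\ov\F)\{\ell\}\to P\to\NS(\ov S)\{\ell\}\to0
\]
is exact. By Tate's theorem \cite[Main Theorem]{Ta2},
\begin{align*}
\Hom_G\bigl(A(\ov\F)\{\ell\},J(\ov\F)\{\ell\}\bigr)
&=\Hom_G\bigl(T_\ell A(\ov\F),T_\ell J(\ov\F)\bigr)\\
&=\Hom_{\F\text{-}\mathrm{gr}}(A,J)\otimes\Z_\ell,
\end{align*}
and this is zero by the second condition in \eqref{cond}. Hence every $G$-homomorphism $P\to J(\ov\F)\{\ell\}$ factors through $\NS(\ov S)\{\ell\}$. It then vanishes by the first condition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
(a) The group $G$ acts trivially on $H^2(\ov C,1)\simeq\Z_\ell$. So \eqref{kunneth} and Lemma \ref{mixed} show that $H^4(\ov X,2)^G$ is generated by classes $\pr_S^*w$ and $u\times v$, where
\[
w\in H^4(\ov S,2)^G,\qquad u\in H^2(\ov C,1)^G,\qquad v\in H^2(\ov S,1)^G.
\]
By \eqref{HS}, the classes $w$, $u$ and $v$ lift to classes over $\F$. The lifts are algebraic by Lemmas \ref{lang} and \ref{div}(b). Pull-backs and products of algebraic classes are algebraic, so \eqref{weak} is surjective. Now apply Theorem \ref{main}.

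(b) Put $H=H^3_{\mathrm{nr}}(\F(X),\Q_\ell/\Z_\ell(2))$. As in \cite{Sca}, we use two general results.
\begin{itemize}
\item The quotient of $H$ by its maximal divisible subgroup is the torsion subgroup of the cokernel of \eqref{strong} (Kahn; see \cite[Th\'eor\`eme 2.2]{CTK}).
\item The group $H$ is finite if some morphism from a smooth projective $\F$-surface to $X$ is surjective on $CH_0\otimes\Q$ over a universal domain \cite[Proposition 3.2]{CTK}.
\end{itemize}
By the first result and (a), the group $H$ is divisible.

Let $f\colon W\to S$ be given by the hypothesis on $CH_0(S)_\Q$. After replacing each zero-dimensional component of $W$ by its product with $\mathbb P^1$, we may assume that $W$ has pure dimension $1$. Let $\Omega\supset\F$ be algebraically closed, and let $(c,s)\in X(\Omega)$. Write $[s]=f_*z$ with $z\in CH_0(W_\Omega)_\Q$. Then $[(c,s)]=(\mathrm{id}_C\times f)_*([c]\times z)$. So the second result applies to $C\times W\to X$. Thus $H$ is finite and divisible, and hence zero.
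\end{proof}

\end{document}
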